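\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\begin{document}

\title{SUSY-like relation for gluon and quark jet multiplicities:
its origin and its extension to higher logarithmic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resummed first Mellin moments of the timelike $\overline{\rm MS}$ splitting
functions obey a SUSY-like relation, which has so far only been read off from
explicit results through next-to-next-to-leading-logarithmic (NNLL) order.
We derive it from the equations that govern the mixing of the quark and gluon
DGLAP detectors with the BFKL detector.
In this system it holds to all logarithmic orders.
Further soft detectors preserve it at every order through which the first
moments exist, unless their tree-level mixing violates Casimir scaling.
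For full QCD, two-loop closure of the three detectors and three-loop Casimir
scaling then extend the relation from NNLL to N$^4$LL order.
We also find a residue formula for the off-diagonal anomalous dimension,
diagonalize the evolution, and complete the matrix of first moments at N$^3$LL
order.
\end{abstract}

Single-hadron spectra in hard processes are described by fragmentation
functions $D_a(x,\mu^2)$, $a=q,g$, which change with the factorization scale
$\mu$ according to the timelike Dokshitzer-Gribov-Lipatov-Altarelli-Parisi
(DGLAP) equations \cite{DGLAP}.
For the Mellin moments $D_a(N,\mu^2)$, the singlet equations read
\begin{equation}
\frac{\mu^2d}{d\mu^2}\begin{pmatrix}D_s\\ D_g\end{pmatrix}
=\begin{pmatrix}P_{qq}&P_{gq}\\ P_{qg}&P_{gg}\end{pmatrix}
\begin{pmatrix}D_s\\ D_g\end{pmatrix},
\label{ap}
\end{equation}
where $D_s$ is the average over the $2n_f$ quarks and antiquarks.
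We use the $\overline{\rm MS}$ scheme and write $a_s=\alpha_s/(4\pi)$,
$C=C_F/C_A$, and $\varphi=n_f/C_A$.

The moment $N=1$ counts hadrons, and its evolution is the basis of
determinations of $\alpha_s$ from jet multiplicities \cite{BKK,KK,KSGK}.
At any fixed order, the kernel has poles at $N=1$.
They have been resummed with leading-logarithmic (LL) \cite{Mueller},
NLL \cite{Vogt,ABKK}, and NNLL \cite{KVY} accuracy.
The first moments then become series in $\gamma_0=\sqrt{2C_Aa_s}$, in which
the N$^k$LL term is of order $\gamma_0^{k+1}$.

Kniehl and Kotikov \cite{KK} noticed that these series satisfy
\begin{equation}
\Delta\equiv C^{-1}P_{gq}-P_{gg}-CP_{qg}+P_{qq}=0\qquad(N=1)
\label{Basic}
\end{equation}
through $\mathcal{O}(\gamma_0^3)$, and used this to solve Eq.~(\ref{ap}).
For $C=1$, it has the form known from supersymmetric (SUSY) QCD.
The NLL case had appeared in Ref.~\cite{ABKK}, and the case $C=1$ in
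Ref.~\cite{KVY}.
Ref.~\cite{KK} asked whether Eq.~(\ref{Basic}) survives at higher orders and
whether it has an explanation.
Kotikov and Teryaev \cite{KT} interpreted it as Casimir scaling and pointed to
quartic Casimirs as a source of violation, but left the higher orders open.
The recent analysis \cite{KSGK} still uses the NNLL result.

A different approach resolves the poles at $N=1$ through the mixing of the
quark and gluon DGLAP detectors with a Balitsky-Fadin-Kuraev-Lipatov (BFKL)
detector \cite{CCSZ}.
Wang renormalized these three detectors at two loops \cite{Wang1} (see also
Ref.~\cite{CJYZZ}), obtained the physical growth rates at N$^4$LL order, and
showed that the slow eigenvalue of the mixing matrix has no pole at $N=1$
\cite{Wang2}.
Eq.~(\ref{Basic}), however, concerns an eigenvector of the resummed
$2\times2$ kernel.
To reach it, one has to convert the detector equations to the
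$\overline{\rm MS}$ scheme to all orders in $a_s$ before letting $N\to1$.
We do this here.
To our knowledge, Eq.~(\ref{Basic}) has not been derived beyond NNLL order
before.

We put $\omega=N-1$ and work in $4-2\epsilon$ dimensions, where
\begin{equation}
\partial\equiv\frac{\mu^2d}{d\mu^2}=-(\epsilon+b)\,a_s\frac{d}{da_s},\qquad
b=\beta_0a_s+\beta_1a_s^2+\cdots .
\end{equation}
All expansions are formal.
A quantity is called {\it regular} if it is a power series in $a_s$, $\omega$,
and $\epsilon$.
It is called {\it finite} if no order in $a_s$ has a pole at $\epsilon=0$ for
fixed $\omega\ne0$.
We denote the pole part in $\epsilon$ by $[\,\cdot\,]_{\rm p}$ and the
coefficient of $1/\epsilon$ by $\Res$.
We assign {\it degree} 1 to $\omega$ and $\epsilon$, and degree 2 to $a_s$.
The N$^k$LL part of $P_{ab}$ is its part of degree $k+1$, nonsingular terms
included.
As in Ref.~\cite{KVY}, its first moment is the limit $\omega\to0^+$ at fixed
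$a_s$, taken after summation.
In the basis $D_-=D_s-CD_g$, $D_g$, the kernel becomes
\begin{equation}
P=\begin{pmatrix}P_{qq}-CP_{qg}&C\Delta\\ P_{qg}&P_{gg}+CP_{qg}\end{pmatrix},
\label{tri}
\end{equation}
so that Eq.~(\ref{Basic}) says that $P$ is triangular.

Our input is the evolution equation $\partial X=MX$ for the coefficients of the
renormalized detectors.
The components $X_-=X_s-CX_g$ and $X_g$ belong to the DGLAP detectors, $X_1$ to
the BFKL detector, and $X_2,\ldots,X_m$ to any further soft detectors needed at
the order considered.
It reads
\begin{align}
\partial X_-&=\sum_{j\ge2}u_jX_j+a_s(VX)_-,\nonumber\\
\partial X_g&=X_1+a_s(VX)_g,\label{sys}\\
\left(\partial+\frac{\omega}{2}\right)X_j&=a_s(VX)_j\qquad(j=1,\ldots,m).
\nonumber
\end{align}
The matrix $V(a_s,\omega,\epsilon)$ and the $u_j(\omega,\epsilon)$ are regular,
with $V_{1g}=2C_A$ and $V_{1-}=0$ at $a_s=\omega=\epsilon=0$.
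Let $\hat X$ be the $(m+2)\times2$ solution in powers of $a_s$ whose two DGLAP
rows form the unit matrix, and whose other rows vanish, at $a_s=0$.
The unfactorized partonic cross sections for a quark and a gluon source are
$\hat F=H\hat X$, where $H$ is regular and $\hat F$ is invertible at $a_s=0$.

For $m=1$, this is the system of Refs.~\cite{CCSZ,Wang1,Wang2} in another
basis.
It has been checked through two loops \cite{Wang1}; that the form (\ref{sys})
persists at higher orders is our assumption.
It produces the simple poles of $\hat F$ at $\omega=2\epsilon,4\epsilon,\ldots$
on which the NNLL resummation itself rests \cite{Vogt,KVY}.
The absence of $X_1$ from the first line at tree level expresses color
conservation and is exact in $\epsilon$.
Indeed, in the direction of a hard parton $i$, the BFKL detector measures
$\sum_{j\ne i}T_i\cdot T_j=-T_i^2$, so it feeds $X_s$ and $X_g$ in the ratio
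$C_F:C_A$ \cite{CCSZ}.
The $u_j$ allow the other soft detectors to violate this Casimir scaling.

Let $P_{\pm\pm}$ be the eigenvalues of $P$, with $P_{++}$ containing the LL
term, and let
\begin{equation}
z_\pm=\exp\left(-\int_0^{a_s}\frac{da}{a}\,
\frac{P_{\pm\pm}(a)}{\epsilon+b(a)}\right),\qquad z=\frac{z_+}{z_-},
\label{z}
\end{equation}
expanded in $1/\epsilon$.
We shall prove the following consequences of Eq.~(\ref{sys}).
\begin{enumerate}
\item[(i)] For $m=1$, the four first moments exist and satisfy
Eq.~(\ref{Basic}) to all orders in $\gamma_0$.
At $N=1$, $P_{--}$ contains only even powers of $\gamma_0$, and
\begin{gather}
P_{qq}=P_{--}+CP_{qg},\quad P_{gg}=P_{++}-CP_{qg},\quad
P_{gq}=C(P_{gg}-P_{--}),\label{all}\\
P_{qg}=-a_s\frac{d}{da_s}\Res\big(\sigma(0,\epsilon)\,z\big),\label{res}
\end{gather}
where $\sigma(\omega,\epsilon)$ is regular and independent of $a_s$.
\item[(ii)] For any $m$ and $u_j=0$, the same holds through every order
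through which the first moment of $P_{qq}+P_{gg}$ exists.
\item[(iii)] For any $m$ and any $u_j$, the same holds through
$\mathcal{O}(\gamma_0^5)$, {\it i.e.}, through N$^4$LL order, provided that
\begin{equation}
\begin{gathered}
a_sV_{j-},\ a_sV_{jg},\ a_sV_{j1}=\mathcal{O}(a_s^3)\quad(j\ge2),\\
a_s\sum_{j\ge2}u_jV_{j-},\ a_s\sum_{j\ge2}u_jV_{jg}=\mathcal{O}(a_s^4).
\end{gathered}
\label{qcd}
\end{equation}
\end{enumerate}
Statement (iii) is the one that applies to full QCD.
The first line of Eq.~(\ref{qcd}) is the two-loop closure of the three
detectors found in Ref.~\cite{Wang1}.
The second is the Casimir scaling of purely soft radiation through
$\mathcal{O}(a_s^3)$, quartic Casimirs being first possible at
$\mathcal{O}(a_s^4)$ \cite{webs}.

To begin the proof, we identify the $\overline{\rm MS}$ kernel.
Let $\hat X_{\rm D}$ be the DGLAP block of $\hat X$, and write the remaining
rows as $G\hat X_{\rm D}$, with $G=\sum_{n\ge1}G_na_s^n$.
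By Eq.~(\ref{sys}), $(\omega/2-n\epsilon)G_n$ is a polynomial in the lower
$G_l$ with regular coefficients, so $G$ is finite.
Like any matrix $1+\mathcal{O}(a_s)$, $\hat X_{\rm D}$ is uniquely the product
of a finite matrix and a matrix $Z$ with $Z-1$ a pure pole.
Hence
\begin{equation}
\hat X=TZ,
\label{TZ}
\end{equation}
where $T$ is finite and its DGLAP block has a finite inverse.
Since $\hat F=(HT)Z$, $Z$ is the $\overline{\rm MS}$ transition matrix, and
\begin{equation}
P=(\partial Z)Z^{-1}=-a_s\frac{d}{da_s}\Res Z .
\label{PZ}
\end{equation}

We next put $u_j=0$ and construct one solution of Eq.~(\ref{sys}), and one of
its adjoint, which are polynomials in $a_s$ at each degree.
Let $\partial_0=-\epsilon a_s\,d/da_s$, $L=\partial_0+\omega/2$, $e_0=1$, and
\begin{equation}
e_n=\frac{a_s^n}{\prod_{l=1}^n\epsilon\,(\omega-2l\epsilon)} .
\end{equation}
Up to constants, these are the terms of the LL Bessel series of
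Ref.~\cite{ABKK}.
They have degree zero and obey
\begin{equation}
a_se_{n-1}=\epsilon(\omega-2n\epsilon)e_n,\quad
\partial_0e_n=-n\epsilon\,e_n,\quad
Le_n=\tfrac12(\omega-2n\epsilon)e_n .
\label{en}
\end{equation}
Let $\mathcal{M}$ be the set of series whose part of each degree is a finite
combination of the $e_n$ with coefficients polynomial in $\omega$ and
$\epsilon$.
By Eq.~(\ref{en}), the operators $\partial_0$, $L$, $\partial_0^{-1}a_s$, and
$L^{-1}a_s$ act on $\mathcal{M}$ and raise the degree by one.
Regular factors and $b\,d/da_s$ act on $\mathcal{M}$ without lowering the
degree.
Finally, $a_s^{-1}L\partial_0e_n=-\frac n2e_{n-1}$, so
\begin{equation}
B=2C_A-a_s^{-1}L\partial_0
\end{equation}
preserves the degree, and is inverted at each degree by a terminating geometric
series.

With $R=VX+b\,dX/da_s$ and $X_-=1$ at $a_s=0$, Eq.~(\ref{sys}) is equivalent
to
\begin{gather}
X_-=1+\partial_0^{-1}a_sR_-,\quad X_1=\partial_0X_g-a_sR_g,\quad
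X_{j\ge2}=L^{-1}a_sR_j,\nonumber\\
BX_g=2C_AX_g-R_1-(L-\epsilon)R_g .
\label{col}
\end{gather}
We solve this in $\mathcal{M}$ by induction on the degree.
The first line gives $X_-$, $X_1$, and $X_{j\ge2}$ at degree $k$ from lower
degrees.
The second line then gives $X_g$ at degree $k$, because $X_g$ occurs on its
right-hand side only with factors of positive degree.
At degree zero, $X=(1,0,\ldots,0)^T$.
All of $X_1,\ldots,X_m$ vanish at $a_s=0$, so
\begin{equation}
X=\hat X\begin{pmatrix}1\\-\sigma\end{pmatrix},\qquad
\sigma(\omega,\epsilon)=-X_g\big|_{a_s=0}.
\label{sigma}
\end{equation}
As a coefficient of $e_0$, $\sigma$ is regular, and $\sigma(0,0)=0$.

The adjoint equation for a row vector is $\partial Y=-YM$.
With $S=YV-b\,dY/da_s$, and a bar denoting $\omega\to-\omega$, it becomes
\begin{gather}
Y_-=1-\partial_0^{-1}a_sS_-,\quad Y_g=-\bar LY_1-a_sS_1,\quad
Y_{j\ge2}=-\bar L^{-1}a_sS_j,\nonumber\\
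\bar BY_1=2C_AY_1-S_g+(\partial_0-\epsilon)S_1 .
\label{row}
\end{gather}
The same induction, with $Y_1$ determined last, solves this in
$\bar{\mathcal{M}}$.
At $a_s=0$, the equation for $Y_g$ reduces to $Y_g=\omega Y_1/2$.
Since $Y\hat X$ does not depend on $a_s$, we find
\begin{equation}
Y\hat X=(1,\ \omega\tau),\qquad
\tau(\omega,\epsilon)=\tfrac12Y_1\big|_{a_s=0},
\label{tau}
\end{equation}
with $\tau$ regular.
This explicit factor of $\omega$ is the origin of Eq.~(\ref{Basic}).

The poles of $X$ and $Y$ in $\epsilon$ reside in overall factors.
To see this, let $\xi=X/X_-$, which is again polynomial in $a_s$ at each
degree.
It obeys Eq.~(\ref{col}) with the first equation replaced by $\xi_-=1$ and with
$-(V\xi)_-\,\xi$ added to $R$.
As $\xi_1$ has no part of degree zero, the induction is unaffected, but it no
longer involves $\partial_0^{-1}$.
The only denominators are then the factors $\omega-2l\epsilon$ from $L^{-1}$.
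Thus $\xi$ is finite, and for $m=1$, where $L^{-1}$ is absent, it is regular.
The same argument, now using that $Y_g$ has no part of degree zero, shows that
$\eta=Y/Y_-$ is finite.

Now $\partial\ln X_-=\lambda$, where $\lambda=a_s(V\xi)_-$ is finite.
We define
\begin{equation}
P_{--}=\lambda\big|_{\epsilon=-b},\qquad P_{++}=P_{qq}+P_{gg}-P_{--},
\label{Ppm}
\end{equation}
and verify below that these are the eigenvalues.
By Eqs.~(\ref{z}) and (\ref{PZ}), $\det Z=z_+z_-$.
Since $\lambda-P_{--}$ is $\epsilon+b$ times a finite quantity of
$\mathcal{O}(a_s)$, both $X_-/z_-$ and its inverse are finite.
Moreover, $Y_-X_-\,\eta\xi=YX=1-\omega\tau\sigma$.
The product $\eta\xi$ takes this same value at $a_s=0$ and so has a finite
inverse.
Therefore $X/z_-$ and $z_-Y$ are finite.

By Eqs.~(\ref{TZ}), (\ref{sigma}), and (\ref{tau}), the column
$Z(1,-\sigma)^T/z_-$ and the row $z_-(1,\omega\tau)Z^{-1}=z_-YT$ are then
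finite.
If the column has entries $y_1,y_2$, Cramer's rule gives
$z_+(\sigma,1)Z^{-1}=(-y_2,y_1)$.
We have thus shown that
\begin{equation}
\begin{pmatrix}z_-&0\\0&z_+\end{pmatrix}W=\Xi\,Z,\qquad
W=\begin{pmatrix}1&\omega\,\tau(\omega,\epsilon)\\
\sigma(\omega,\epsilon)&1\end{pmatrix},
\label{master}
\end{equation}
with $\Xi$ finite.
The whole small-$x$ kernel, also for $N\ne1$, is therefore fixed by its
eigenvalues and by two power series that do not depend on the coupling.
In the spacelike case, $\overline{\rm MS}$ anomalous dimensions were obtained
in a related way from the $\epsilon$ dependence of high-energy kernels,
including the substitution of the beta function for $\epsilon$
\cite{CH,CCSS}.

To take the limit $\omega\to0$, we first examine $P_{\pm\pm}$.
Eqs.~(\ref{master}) and (\ref{TZ}) give
\begin{equation}
\partial\Xi=\diag(P_{--},P_{++})\,\Xi-\Xi P,\qquad \partial T=MT-TP .
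\label{dXi}
\end{equation}
The left-hand sides vanish at $\epsilon=-b$.
So $P_{\pm\pm}$ are the eigenvalues of $P$, and they are also eigenvalues of
$M|_{\epsilon=-b}$.
Counting the eigenvalue $\gamma$ with degree one, the characteristic polynomial
of this matrix is regular and has the leading part
\begin{equation}
\gamma\left(\gamma+\frac\omega2\right)^{m-1}
\left[\gamma\left(\gamma+\frac\omega2\right)-\gamma_0^2\right].
\end{equation}
As $P_{--}$ starts at degree two, $P_{++}$ starts with the LL root
$(\Sigma-\omega)/4$, where $\Sigma=(\omega^2+16\gamma_0^2)^{1/2}$.
This root is simple for all $a_s>0$ and $\omega\ge0$.
Each higher part of $P_{++}$ is therefore a rational function of $\omega$ and
$\Sigma$ that is continuous in this region.
It is also of $\mathcal{O}(a_s)$ at fixed $\omega>0$.
By homogeneity, the part of degree $k$ is bounded by a constant times
$a_s\Sigma^{k-2}$.

The part of degree $k$ of $P_{--}$ is a finite sum of terms
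$a_s^n\omega^{k-2n}$ with $n\ge1$.
It has a limit only if no negative power of $\omega$ occurs.
In that case, it obeys the same bound, and its limit vanishes for odd $k$.
For $m=1$, no negative power occurs because $\lambda$ is regular, in agreement
with Ref.~\cite{Wang2}.
In case (ii), none occurs through the order considered, because both $P_{++}$
and the trace have limits.
The bound is integrable with the measure $da_s/a_s$, uniformly as $\omega\to0$.
By dominated convergence, we may thus take the limit, degree by degree, under
the integrals
\begin{equation}
I_j^\pm=\int_0^{a_s}\frac{da}{a}\,P_{\pm\pm}(a)\,b(a)^j,\qquad
\ln z_\pm=\sum_{j\ge0}\frac{I_j^\pm}{(-\epsilon)^{j+1}} .
\end{equation}

It remains to show that the limit commutes with minimal subtraction.
Let $E=W^{-1}\diag(z_--1,z_+-1)W$.
By Eq.~(\ref{master}), $(1+E)Z^{-1}$ is finite, which gives the usual
counterterm recursion \cite{CK},
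\begin{equation}
Z^{-1}=1-[EZ^{-1}]_{\rm p}=1-[E]_{\rm p}+\big[E[E]_{\rm p}\big]_{\rm p}-\cdots .
\label{bog}
\end{equation}
The coefficient of $\epsilon^{-k}$ in $z_\pm$ has degree at least $k$, each
factor $E$ contains one such coefficient with $k\ge1$, and $W^{\pm1}$ are
regular.
Only finitely many terms therefore contribute to $\Res Z$ at a given degree.
By Eq.~(\ref{PZ}), the part of degree $k$ of $P$ is a polynomial in $\omega$
and in the parts of degree at most $k$ of $I_j^\pm$ and $P_{\pm\pm}b^j$.
Its limit exists and is found by putting $\omega=0$ in $W$ and $P_{\pm\pm}$.
But $W$ is then triangular, and the unique solution of Eq.~(\ref{master}) is
\begin{equation}
Z=\begin{pmatrix}z_-&0\\ z_-[\sigma z]_{\rm p}&z_+\end{pmatrix},\qquad
\Xi=\begin{pmatrix}1&0\\ \sigma z-[\sigma z]_{\rm p}&1\end{pmatrix}.
\label{Ztri}
\end{equation}
Inserting this in Eq.~(\ref{PZ}) and comparing with Eq.~(\ref{tri}), we obtain
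Eqs.~(\ref{Basic}), (\ref{all}), and (\ref{res}).
This proves (i) and (ii).

For (iii), we count degrees in $\hat X$, by induction on the order in $a_s$.
Inverting $\partial$ or $\partial+\omega/2$ lowers the degree by one.
Eqs.~(\ref{sys}) and (\ref{qcd}) then show that $X_{-,g}$, $X_1$, $X_{j\ge2}$,
and $\sum_ju_jX_j$ have degrees at least 0, 1, 5, and 6, respectively.
Deleting all $X_{j\ge2}$ thus changes $X_1$ at degree at least 6, and
$\hat X_{\rm D}$ at degree at least 5.
Minimal subtraction preserves the degree, so $\Res Z$ and $P$ change at degree
at least 6.
Through degree 5, $P$ is therefore the kernel of a system with $m=1$, and (iii)
follows from (i).
This agrees with the finding \cite{Wang2} that operators with more than two
color charges leave the N$^4$LL growth rates unchanged.

We can now solve Eq.~(\ref{ap}) at $N=1$ to the same accuracy.
By Eq.~(\ref{dXi}) at $\epsilon=0$, the components of $\Xi\,(D_-,D_g)^T$
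evolve independently.
Hence
\begin{gather}
D_g=D_+-cD_-,\qquad D_s=CD_++(1-Cc)D_-,\qquad
c=\Res\frac{\sigma(0,\epsilon)\,z}{\epsilon},\nonumber\\
\frac{D_\pm(\mu^2)}{D_\pm(\mu_0^2)}
=\exp\left(-\int_{a_s(\mu_0^2)}^{a_s(\mu^2)}
\frac{da}{a}\,\frac{P_{\pm\pm}(a)}{b(a)}\right).
\label{sol}
\end{gather}
Our $D_\pm$ differ from those of Ref.~\cite{KK}.
The function $c(a_s)$ absorbs the running of the diagonalizing matrix, so no
inhomogeneous equation is left.

We finally evaluate Eqs.~(\ref{all}) and (\ref{res}) at N$^3$LL order, which
also tests them.
We write $f=\varphi(1-2C)$, $h=C\varphi$, and $\zeta_n=\zeta(n)$, and absorb
$C_A$ in $a_s$, so that $\gamma_0^2=2a_s$ and $\beta_0=(11-2\varphi)/3$.
Let $P_{ab}^{(n)}$ and $\delta_n$ be the coefficients of $a_s^{n+1}$ in
$P_{ab}$ and $P_{++}-P_{--}$.
In the basis $D_s,D_g$, the second row of $W$ is proportional to $(\rho,1)$,
with $\rho=\sigma/(1-C\sigma)=\sum_n\rho_n(\omega)\epsilon^n$.
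That of $\Xi$ is proportional to $(\tilde\rho,1)$, where $\tilde\rho=\rho$ at
$a_s=0$ and, by Eq.~(\ref{dXi}),
\begin{equation}
\partial\tilde\rho=-Q(\tilde\rho),\qquad
Q(y)=P_{qg}+y(P_{qq}-P_{gg})-y^2P_{gq}.
\end{equation}
Write $Q(\rho_0)=\sum_nQ_na_s^{n+1}$.
Finiteness of $\tilde\rho$ through $\mathcal{O}(a_s^3)$ requires
\begin{align}
Q_0&=0,\qquad Q_1=-\rho_1\delta_0(\delta_0+\beta_0),\nonumber\\
Q_2&=-\rho_1\left(\tfrac32\delta_0\delta_1+\beta_0\delta_1
+\beta_1\delta_0\right)\label{match}\\
&\quad+\tfrac12\left(\rho_2\delta_0-\rho_1^2P_{gq}^{(0)}\right)
(\delta_0+\beta_0)(\delta_0+2\beta_0).\nonumber
\end{align}
The splitting functions through three loops \cite{MV,AMV} give, to the required
order in $\omega$,
\begin{align}
\delta_0&=\frac4\omega-\frac{11+2f-4h}{3}
+\left[\frac{67-22h+4fh}{9}-\frac52C-4\zeta_2(1-C)\right]\omega,\nonumber\\
\delta_1&=-\frac{32}{\omega^3}+\frac{8(11+2f)}{3\omega^2}
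-\frac{92f+80h}{9\omega},\nonumber\\
Q_1&=\frac{32\varphi}{3\omega^2}\bigg\{1-\frac{23-4h}{12}\,\omega\nonumber\\
&\qquad+\left[C+\frac{\zeta_2}{2}(1-2C)+\frac{154+23f-24h+4fh}{72}\right]
\omega^2\bigg\},\\
Q_2&=-\frac{128\varphi}{\omega^4}\bigg\{1-\frac{35+f-4h}{18}\,\omega\nonumber\\
&\qquad+\left[\frac{199}{144}+\frac56C+\frac{\zeta_2}{6}(5-8C)
+\frac{51f-4h(1-f+h)}{108}\right]\omega^2\bigg\}.\nonumber
\end{align}

This fixes $\rho$ through degree three, except for its $\epsilon^3$ term.
That term follows from the absence of a soft-quark singularity at one loop.
For $m=1$, $\xi$ is regular, so $HX=(1-C\sigma)\hat F_q-\sigma\hat F_g$ has no
pole at $\omega=2\epsilon$; here the index labels the observed parton.
At $\mathcal{O}(a_s)$, this pole is present in $\hat F_g$ and absent from
$\hat F_q$.
Thus $\sigma$ and $\rho$ vanish at $\omega=2\epsilon$, and we obtain
\begin{align}
\rho&=\frac\varphi3(\omega-2\epsilon)\bigg[1+\frac{f-1}{6}\,\omega
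+\frac{5-2f}{3}\,\epsilon\nonumber\\
&\hspace{32mm}+w_{20}\omega^2+w_{11}\omega\epsilon+w_{02}\epsilon^2
+\cdots\bigg],\nonumber\\
w_{20}&=-\frac79+\frac58C+\zeta_2(1-C)+\frac{9f+22h+2f^2-4fh}{72},\\
w_{11}&=\frac{31}{9}-\frac{13}{4}C-\zeta_2(3-4C)
+\frac{11f-66h-12f^2+12fh}{36},\nonumber\\
w_{02}&=\frac23+3C+2\zeta_2-\frac{29f-22h-8f^2+4fh}{9}.\nonumber
\end{align}
Eq.~(\ref{match}) overdetermines this form and so provides three checks.
The $1/\omega$ pole of $\rho_2$ cancels, and the parts of degrees one and two
vanish at $\omega=2\epsilon$ without this being imposed.

Consequently,
$\sigma(0,\epsilon)=-\frac23\varphi\epsilon(1+v_1\epsilon+v_2\epsilon^2+\cdots)$,
with $v_1=(5-2f+2h)/3$ and $v_2=w_{02}+\frac49h(5-2f+h)$.
We write the eigenvalues at $N=1$ as
\begin{equation}
P_{++}=\gamma_0+\sum_{n\ge1}K_+^{(n)}\gamma_0^{n+1},\qquad
P_{--}=-\tfrac23h\gamma_0^2+K_-^{(3)}\gamma_0^4+\cdots,
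\end{equation}
where \cite{KK,KVY}
\begin{equation}
K_+^{(1)}=-\frac{11+2f}{12},\qquad
K_+^{(2)}=\frac{1193}{288}-2\zeta_2-\frac{35f+84h-f^2-8fh}{72}.
\end{equation}
With $\kappa=K_+^{(1)}+\frac23h$ and $\bar b=\beta_0/2$, Eq.~(\ref{res}) yields
\begin{align}
P_{qg}&=\tfrac23\varphi\gamma_0^2\Big\{2+(3\kappa+\bar b-2v_1)\gamma_0
\nonumber\\
&\qquad+\left[\kappa(\kappa+\bar b)+\tfrac83K_+^{(2)}
-4v_1\left(\kappa+\tfrac23\bar b\right)+\tfrac43v_2\right]\gamma_0^2
+\cdots\Big\}\nonumber\\
&=\varphi\gamma_0^2\bigg\{\frac43-\frac{17-2f}{6}\,\gamma_0
+\bigg[\frac83C-\frac{16}{9}\zeta_2\nonumber\\
&\qquad+\frac{3913-812f+616h+116f^2-80fh}{648}\bigg]\gamma_0^2+\cdots\bigg\}.
\label{Pqg}
\end{align}
The first two terms are those of Ref.~\cite{KVY}.

The eigenvalue $P_{--}$ needs no resummation.
Diagonalizing the two-loop kernel and letting $\omega\to0$ gives, with
$\chi=C(1-2C)(13-12\zeta_2+8\zeta_3)$,
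\begin{equation}
K_-^{(3)}=-\frac\chi4+h\left[\frac{47}{54}-\frac83C-\frac43\zeta_2(1-2C)
-\frac{13f+22h-4fh}{27}\right].
\label{Km}
\end{equation}
The eigenvalues at this order are also the subject of Ref.~\cite{Wang1}, and we
claim no novelty for them.
We take $K_+^{(3)}$ from the reciprocity relation
$P_{++}(N)=P_{++}^S(N+2P_{++}(N))$ \cite{recip}, as was done for $C_F=0$ in
Ref.~\cite{KVY}.
Through degree four, the spacelike eigenvalue has the form \cite{VMV,Jar}
\begin{align}
P_{++}^S&=a_s\left(\frac4\omega+g_0+g_1\omega+g_2\omega^2\right)
+a_s^2\left(\frac{n_{-1}}{\omega}+n_0\right)
+\frac{t\,a_s^3}{\omega^2}+\frac{512\zeta_3a_s^4}{\omega^4},\nonumber\\
t&=-\frac{6320}{27}+\frac{176}{3}\zeta_2+32\zeta_3
-\left(\frac{1136}{27}-\frac{32}{3}\zeta_2\right)f .
\end{align}
Putting $\omega=2P_{++}$ and solving, we find $K_+^{(3)}=p/8+t/64+\zeta_3$.
Here $p=n_0+8g_2+2g_0g_1$ is the coefficient of $a_s^2\omega^0$ in the timelike
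eigenvalue.
From the trace of the two-loop kernel,
\begin{equation}
p=\frac{160}{27}+\left(\frac{76}{27}+\frac{16}{3}\zeta_2\right)\varphi
-\frac{158}{27}h-\chi-4K_-^{(3)},
\end{equation}
so that
\begin{align}
K_+^{(3)}&=-\frac{35}{12}+\frac{11}{12}\zeta_2+\frac32\zeta_3
-\left(\frac{11}{36}-\frac56\zeta_2\right)f\nonumber\\
&\quad+h\left[2\zeta_2+\frac43C(1-\zeta_2)-\frac{25-13f-22h+4fh}{54}\right].
\label{Kp}
\end{align}
For $C_F=0$, this reproduces Eq.~(6.7) of Ref.~\cite{KVY}.

Eqs.~(\ref{all}), (\ref{Pqg}), (\ref{Km}), and (\ref{Kp}) give all four first
moments at N$^3$LL order.
For QCD with $n_f=5$, they are
\begin{align}
P_{qq}&=0.2358\,\alpha_s-0.6773\,\alpha_s^{3/2}+0.5880\,\alpha_s^2,\nonumber\\
P_{qg}&=1.0610\,\alpha_s-1.5240\,\alpha_s^{3/2}+1.8089\,\alpha_s^2,\nonumber\\
P_{gq}&=0.3071\,\alpha_s^{1/2}-0.3059\,\alpha_s+0.2884\,\alpha_s^{3/2}
+0.0073\,\alpha_s^2,\\
P_{gg}&=0.6910\,\alpha_s^{1/2}-0.9240\,\alpha_s+0.6490\,\alpha_s^{3/2}
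-0.1995\,\alpha_s^2.\nonumber
\end{align}
The $\alpha_s^2$ terms of $P_{qq}$ and $P_{qg}$ were obtained in
Ref.~\cite{KVY} by a different method, from generating functions for high-order
series.
We agree with Eq.~(3.8) there in all digits given.
The $\alpha_s^2$ terms of $P_{gq}$ and $P_{gg}$ complete that equation.

To summarize, we have traced the SUSY-like relation (\ref{Basic}) to color
conservation in the tree-level mixing of the BFKL and DGLAP detectors, which
makes the matrix $W$ in Eq.~(\ref{master}) triangular at $N=1$.
Given the mixing equations (\ref{sys}), no loop correction within the
three-detector system can violate the relation.
In full QCD, it holds through N$^4$LL order, two orders beyond Ref.~\cite{KK},
and so does the solution (\ref{sol}).
We do not claim it there at N$^5$LL order and beyond, where it can fail only
through soft detectors that violate Casimir scaling or because the first
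moments cease to exist.
These results concern the $\overline{\rm MS}$ kernel.
Measured multiplicities also involve coefficient functions, and we have made no
new fit of $\alpha_s$.

\end{document}
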